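\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\hat}[1]{\widehat{#1}}
\renewcommand{\tilde}[1]{\widetilde{#1}}
\renewcommand{\bar}[1]{\overline{#1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fPic}{\mathfrak{Pic}}
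\newcommand{\scA}{\mathscr{A}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\VW}{\mathsf{VW}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}

\title{A short construction of semistable refined\\ Vafa--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof of Liu's theorem, conjectured by Thomas, that
  the refined Joyce--Song pairs invariants of a local surface are
  governed by Vafa--Witten invariants which do not depend on the twist
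  $k$. Two twists are compared on the moduli space of pairs
  $\cO(-k_1)\oplus\cO(-k_2)\to E$. This space is open in a
  $(-1)$-shifted cotangent bundle, and localization on it shows that
  two elements of a quantum torus commute. When $H^1(\cO_S)\neq 0$, the
  proof gives the conjectured formula exactly, and not only modulo a
  power of $1-t$.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{}

Let $(S,\cO_S(1))$ be a smooth connected polarized complex projective
surface, with $q\coloneqq h^1(\cO_S)$ and $p_g\coloneqq h^2(\cO_S)$. The
torus $\sT=\bC^\times$ acts on the Calabi--Yau threefold
$\pi\colon X=\mathrm{tot}(K_S)\to S$, with weight $t^{-1}$ along the
fibers. A compactly supported sheaf $E$ on $X$ is the same as a sheaf
$\bar E=\pi_*E$ on $S$ with a Higgs field
$\phi\colon\bar E\to\bar E\otimes K_S$ \cite[\S2]{TT1}. The {\it class}
of $E$ is the triple $\alpha=(r,c_1,c_2)$ formed by the rank and the
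integral Chern classes of $\bar E$, and classes are added according to
direct sum. Write
\[ \lambda_k(\alpha)\coloneqq\chi(\alpha(k)),\qquad
   \chi(\alpha,\beta)\coloneqq\chi_S(\alpha,\beta)-\chi_S(\beta,\alpha), \]
where $\chi_S$ is the Euler form of $S$; then $\chi(-,-)$ is the Euler
form of $X$. Let $\tau(\alpha)$ be the monic Hilbert polynomial.
Throughout, {\it semistable} means of positive rank and Gieseker
semistable for $\pi^*\cO_S(1)$.

\subsection{}

Call $k$ {\it large} for $\alpha$ if $H^{>0}(E(k))=0\neq H^0(E(k))$ for
every semistable $E$ of class $\alpha$. All $k\gg0$ are large, because
these sheaves are bounded. A {\it Joyce--Song pair} \cite{JS} is a
semistable $E$ with a non-zero map $s\colon\cO_X(-k)\to E$ which factors
through no $E'\subsetneq E$ with $\tau(E')=\tau(E)$. Choose a line
bundle $L$ with first Chern class $c_1$, and let $P^L_\alpha(k)$ be the
moduli scheme of such pairs of class $\alpha$ with $\det\bar E=L$ and
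$\tr\phi=0$. For large $k$, Tanaka and Thomas \cite[\S6]{TT2} equip it
with a symmetric perfect obstruction theory, and Thomas \cite[\S5]{Th}
uses $\sT$-localization to define
\[ \tilde\VW_\alpha(k,t)\coloneqq
   \chi\big(P^L_\alpha(k),\hat\cO^\vir\big)\in\bQ(t^{\frac12}). \]

\subsection{}
\label{thm:main}

Put $u\coloneqq-t^{\frac12}$ and $c\coloneqq u-u^{-1}$. We use the signed
quantum integers
\[ [n]_t\coloneqq\frac{u^n-u^{-n}}{c}
   =(-1)^{n-1}\frac{t^{\frac n2}-t^{-\frac n2}}{t^{\frac12}-t^{-\frac12}}. \]

\begin{theorem}
  There are elements $\VW_\alpha(t)\in\bQ(t^{\frac12})$, equal to zero
  for classes without semistable sheaves, with the following property.
  For every class $\alpha$ of positive rank and every $k$ large for
  $\alpha$:
  \begin{enumerate}
  \item if $q=p_g=0$, then
    \begin{equation}\label{eq:main}
      \tilde\VW_\alpha(k,t)=
      \sum_{\substack{n>0\\ \alpha_1+\cdots+\alpha_n=\alpha\\
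          \forall i:\,\tau(\alpha_i)=\tau(\alpha)}}
      \frac1{n!}\prod_{i=1}^n
      \Big[\lambda_k(\alpha_i)-\chi\Big(\sum_{j<i}\alpha_j,\alpha_i\Big)\Big]_t
      \VW_{\alpha_i}(t);
    \end{equation}
  \item if $p_g>0$ or $q>0$, then
    \begin{equation}\label{eq:main-simple}
      \tilde\VW_\alpha(k,t)=[\lambda_k(\alpha)]_t\,\VW_\alpha(t).
    \end{equation}
  \end{enumerate}
\end{theorem}

For generic polarizations this is \cite[Conjecture 5.2]{Th}. The main
theorem of Liu \cite[Theorem 1.4]{Liu} is the statement above, except
that for $q>0=p_g$ it asserts \eqref{eq:main-simple} only modulo
$(1-t)^q$. Whether equality holds in that case is left open there, and
we know of no earlier proof that it does.

\subsection{}

For a single $k$, the formulas can be solved for the $\VW_\alpha(t)$, so
the task is to compare two twists $k_1$ and $k_2$. We keep the plan of
\cite{Liu}, which comes from Joyce \cite[\S9]{Joyce} and Mochizuki
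\cite{Moc}: the comparison is made by localization on a master space.
Each step of the plan is replaced by a lighter one.
\begin{enumerate}
\item (\S\ref{def:pairs}, \S\ref{def:master}) The master space is itself
  a space of pairs, with $\cO(-k_1)\oplus\cO(-k_2)$ in place of
  $\cO(-k)$. All its fixed loci are products of spaces of Joyce--Song
  pairs. Quiver-framed stacks, their stability conditions, and
  integration over projective bundles are not needed.
\item (\S\ref{lem:obstruction}) We first add the section to the sheaf on
  $S$, and only then pass to the $(-1)$-shifted cotangent bundle. In
  this order the obstruction theory is automatically symmetric and has
  a global square root of its determinant. This removes symmetrized
  pullback, the main technical tool of \cite{Liu}.
\item (\S\ref{sec:master}) A Koszul complex shows that the invariant of
  the master space is a Laurent polynomial in the extra equivariant
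  parameter, and we equate its values at $0$ and $\infty$. The vanishing
  needed for $p_g>0$ can be read off from the K-theory class of the
  obstruction theory.
\item (\S\ref{sec:independence}) For $q=p_g=0$ the resulting identity
  says that two elements of a quantum torus commute, and one conjugation
  finishes the proof. No Lie algebra has to be constructed.
\end{enumerate}
For $q>0$ we let the summand $\cO(-k_2)$ move in the Picard variety. This
takes the place of cosection localization, and it is what makes
\eqref{eq:main-simple} exact. No result of \cite{Liu} is used.

\subsection{}

Several of these ideas are borrowed. That K-theoretic invariants do not
depend on framing weights, and so factorize, is a case of the rigidity
principle of \cite{NO}; it is applied to Quot schemes of points in
\cite{FMR}. Shifted cotangent bundles supply symmetric obstruction
theories in \cite{JT,TT1}, and in \cite{Liu} they are an input to
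symmetrized pullback. Comparing obstruction theories only in K-theory, by
way of \cite{ThF}, is also done in \cite{Liu}. Framed generating series
appear as conjugates in a quantum torus in the motivic theory
\cite{KS,ER}, and \cite{Liu} ends with a conjugation in an enveloping
algebra. The action of the Picard variety gives the analogue of
\eqref{eq:main-simple} for weighted Euler characteristics in
\cite[Proposition 4.4]{TT2}.

Later work has aimed at greater generality. Kuhn, Liu and Thimm
\cite{KLT} construct semistable invariants with insertions in
equivariant $3$-Calabi--Yau categories, including Vafa--Witten theory,
using quiver-framed stacks and symmetrized pullback of almost-perfect
obstruction theories. Fourfolds are treated in \cite{BKLT}. For
quasi-smooth moduli stacks, Karpov and Moreira \cite{KM} replace master
spaces by non-abelian localization. We do not attempt such generality.

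\section{Virtual cycles in K-theory}

\subsection{}
\label{sec:facts}

Let $\sG$ be either $\sT$ or $\sT\times\bC^\times$, where the second
factor has coordinate $z$. Let $M$ be a quasi-projective $\sG$-scheme
with an equivariant ample line bundle, an equivariant perfect obstruction
theory, and projective fixed locus $\iota\colon M^\sG\hookrightarrow M$.
Write $T^\vir$ for the K-theory class of the virtual tangent complex, and
$\se(V)\coloneqq\sum_i(-1)^i\wedge^i\!V^\vee$. We use three general
facts.
\begin{enumerate}
\item[(A)] {\it Localization} \cite{Thomason,Qu}. After extending scalars
  to the field of rational functions on $\sG$, the map $\iota_*$ is an
  isomorphism on the K-theory of equivariant coherent sheaves, and
  $\cO^\vir_M=\iota_*(\cO^\vir_{M^\sG}/\se(N^\vir))$. Here $M^\sG$ has
  the fixed part of the obstruction theory, and $N^\vir$ is the moving
  part of $\iota^*T^\vir$.
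\item[(B)] {\it Restriction to fibers} \cite[\S2]{Qu}. If $Z$ has a
  perfect obstruction theory and maps to a smooth variety of dimension
  $d$, then each fiber has a perfect obstruction theory of class
  $T^\vir_Z-\cO^{\oplus d}$, whose virtual structure sheaf is the Gysin
  pullback of $\cO_Z^\vir$.
\item[(C)] {\it Only the class matters} \cite{ThF}. On a projective
  scheme $Z$, the virtual structure sheaf depends only on $Z$ and on the
  class $T_Z^\vir$.
\end{enumerate}
By (C), if $Z$ has perfect obstruction theories of classes $T^\vir$ and
$T^\vir-\cO^{\oplus p}$ with $p>0$, then the virtual structure sheaf of
the second one is zero. Indeed, it can be computed by adding a trivial
summand $\cO^{\oplus p}$ to the obstructions of the first one, and
$\se(\cO)=0$.

\subsection{}

\begin{definition}
  A {\it half} of $T^\vir$ is an equivariant class $\Theta$ on $M$ with
  $T^\vir=\Theta-t^{-1}\Theta^\vee$. Given a half, set\footnote{The twist
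    is a square root of $\det(T^\vir)^\vee$. Any other square root on the
    fixed locus, such as that of \cite[Proposition 2.6]{Th}, differs from
    it by a $2$-torsion line bundle of trivial weight. By Riemann--Roch,
    both give the same Euler characteristics.}
  \[ \hat\cO^\vir\coloneqq
     \cO^\vir\otimes t^{-\frac12\rank\Theta}\det\Theta^\vee. \]
  For a $\sG$-invariant map $f$ from $M$ to a smooth projective variety,
  define $f_*\coloneqq(f\iota)_*\circ\iota_*^{-1}$. On classes pushed
  forward from a projective invariant subscheme, this is the usual
  pushforward. By (A),
  \begin{equation}\label{eq:localization}
    f_*\hat\cO^\vir=(f\iota)_*\bigg(\cO^\vir_{M^\sG}\otimes
    \frac{t^{-\frac12\rank\Theta}\det\Theta^\vee}{\se(N^\vir)}\bigg).
  \end{equation}
\end{definition}

The fraction in \eqref{eq:localization} is multiplicative in
$\iota^*\Theta$. A trivial summand $\cO$ contributes the factor
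$t^{-\frac12}(1-t)=c$. A line bundle $w$ of non-trivial $z$-weight
contributes
\begin{equation}\label{eq:root}
  t^{-\frac12}w^{-1}\,\frac{1-tw}{1-w^{-1}}=u+\frac{c}{w-1},
\end{equation}
which equals $u^{-1}$ at $w=0$ and $u$ at $w=\infty$.

\section{Moduli of pairs}

\subsection{}
\label{sec:classes}

If no semistable sheaf has class $\alpha$, then both sides of
\eqref{eq:main} and \eqref{eq:main-simple} are zero. So fix a class
$\alpha$, of rank $r$, which contains a semistable sheaf. The semistable
sheaves with monic Hilbert polynomial $\tau(\alpha)$, together with $0$,
form a category $\mathsf{A}$ which is closed under kernels, cokernels and
direct sums, and its objects of rank at most $r$ are bounded \cite{HL}.
Let $C$ be the monoid of classes of objects of $\mathsf A$. Then
\[ C_\alpha\coloneqq\{\beta\in C:\alpha-\beta\in C\} \]
is finite. If $k$ is large for $\alpha$, then it is large for all
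$0\neq\beta\in C_\alpha$: an object of class $\beta$ is a summand of one
of class $\alpha$, and $\lambda_k(\beta)$ is a positive multiple of
$\lambda_k(\alpha)$.

\subsection{}
\label{def:pairs}

\begin{definition}
  Let $B$ be a smooth projective variety, and let $D$ be a vector bundle
  on $S\times B$ with a fiberwise $\bC^\times$-action. Assume that
  $\Ext_S^{>0}(D_b,\bar E)=0$ for all $b\in B$ and all $E\in\mathsf A$ of
  class $\alpha$. A {\it pair} is a triple $(b,E,s)$ with $b\in B$,
  $E\in\mathsf A$ and
  \[ s\in\Hom_X(\pi^*D_b,E)=\Hom_S(D_b,\bar E). \]
  It is {\it stable} if $s$ factors through no $E'\subsetneq E$ with
  $E'\in\mathsf A$. Let $P_\alpha(D)$ be the moduli stack of stable pairs
  of class $\alpha$ with $\tr\phi=0$. The determinant of $\bar E$ is not
  fixed. The torus $\sG=\sT\times\bC^\times$ acts on $P_\alpha(D)$
  through its actions on $X$ and on $D$.
\end{definition}

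\subsection{}
\label{lem:moduli}

\begin{lemma}
  $P_\alpha(D)$ is a quasi-projective scheme with a $\sG$-equivariant
  ample line bundle. The locus where $\phi$ is nilpotent is projective
  and contains every $\sT$-fixed point.
\end{lemma}

\begin{proof}
  We recall Wandel's theorem \cite[Theorem 3.8]{Wandel}; see also
  \cite{Lin}. Fix a sheaf $D$ on a smooth polarized projective variety,
  a Hilbert polynomial, and a rational number $\delta>0$. A non-zero map
  $s\colon D\to E$ is $\delta$-semistable if $E$ is pure and
  \[ \frac{\chi(E'(n))+\epsilon\delta}{m(E')}\le
     \frac{\chi(E(n))+\delta}{m(E)}\qquad(n\gg0) \]
  for all $0\neq E'\subsetneq E$, and $\delta$-stable if these
  inequalities are strict. Here $m$ is the multiplicity, and $\epsilon$
  is $1$ if $s$ factors through $E'$ and $0$ otherwise. The theorem
  provides a projective coarse moduli scheme $\hat P$ of
  $\delta$-semistable maps, which is fine on the open $\delta$-stable
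  locus. It is a GIT quotient of a subscheme of the product of a Quot
  scheme and a projective space. A torus acting on the input data acts
  linearly on this product, so $\hat P$ has an equivariant ample line
  bundle.

  The coefficients of $\chi(E'(n))/m(E')$ have bounded denominators. So
  for small $\delta$, both $\delta$-semistability and $\delta$-stability
  say that $E$ is Gieseker semistable and that $s$ factors through no
  proper subsheaf with the same reduced Hilbert polynomial.

  Apply this on $\hat X\times B$. Here $\hat X=\bP(K_S\oplus\cO_S)$ is
  polarized by an equivariant ample bundle which restricts on $X$ to a
  power of $\pi^*\cO_S(1)$. Then $P_\alpha(D)$ is the subscheme of
  $\hat P\times B$ given by the following successive conditions: the
  ideal of $\hat X\times\{b\}$ annihilates $E$ (closed), the support of
  $E$ lies in $X$ (open), the class is $\alpha$ (open and closed), and
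  $\tr\phi=0$ (closed). As $\bar E$ is torsion-free, $\phi$ is nilpotent
  exactly when the $r$-th power of the ideal of the zero section
  $S\subset\hat X$ annihilates $E$. This condition is closed, and it
  implies the open condition on the support. Hence the nilpotent locus is
  projective. At a $\sT$-fixed point, $\phi$ is conjugate to all its
  non-zero multiples, so it is nilpotent.
\end{proof}

\subsection{}
\label{lem:obstruction}

Let $\bar\cE$ be the universal sheaf on $S\times P_\alpha(D)$. It is
$\sG$-equivariant, and so are the universal maps $s\colon D\to\bar\cE$
and $\phi\colon\bar\cE\to t^{-1}\bar\cE\otimes K_S$. For families,
$R\Hom_S$ and $\Ext_S$ are taken relative to the base.

\begin{lemma}
  $P_\alpha(D)$ has a $\sG$-equivariant perfect obstruction theory with
  half
  \begin{equation}\label{eq:half}
    \Theta=R\Hom_S(D-\bar\cE,\bar\cE)+\cO^{\oplus p_g}+T_B.
  \end{equation}
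\end{lemma}

\begin{proof}
  Let $\fM$ be the derived stack of torsion-free sheaves of class
  $\alpha$ on $S$, and $\fPic^\der$ that of line bundles. Their tangent
  complexes are $R\Hom_S(\bar\cE,\bar\cE)[1]$ and
  $R\Gamma(\cO_S)\otimes\cO[1]$ \cite{TV}, and the derivative of
  $\det\colon\fM\to\fPic^\der$ is the trace \cite[\S3]{STV}. As in
  \cite{STV}, we reduce $\fM$ by base change to the classical Picard
  stack:
  \[ \fM^\red\coloneqq\fM\times_{\fPic^\der}\fPic. \]
  This does not change the classical truncation. Since $\fPic$ is smooth,
  $\bT_{\fM^\red}$ is the cocone of
  \[ \tr\colon R\Hom_S(\bar\cE,\bar\cE)[1]\to H^2(\cO_S)\otimes\cO[-1]. \]
  The trace splits because $r>0$. So $\bT_{\fM^\red}$ has amplitude
  $[-1,1]$, and on the truncation its $h^1$ is the traceless part
  $\Ext_S^2(\bar\cE,\bar\cE)_0$.

  Over the open substack of $\fM^\red\times B$ where
  $\Ext_S^{>0}(D_b,\bar E)=0$, the complex $R\Hom_S(D,\bar\cE)$ is a
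  vector bundle. Let $\fY$ be its total space. Then $\bT_\fY$ has class
  \eqref{eq:half}, and it has the same $h^1$ as before, since
  $\fY\to\fM^\red$ is smooth. The torus $\sG$ acts on
  \[ T^*[-1]\fY=\Spec_\fY\Sym\big(t\,\bT_\fY[1]\big), \]
  whose tangent complex has class $\Theta-t^{-1}\Theta^\vee$. The
  classical truncation is $\Spec\Sym\Ext^2_S(\bar\cE,\bar\cE)_0$. By
  relative Serre duality, this is the stack of all $(b,\bar E,s)$ in
  $\fY$ together with a traceless
  $\phi\colon\bar E\to\bar E\otimes K_S$. It contains $P_\alpha(D)$ as an
  open substack.

  The cotangent complex of a derived stack restricts to an obstruction
  theory on its truncation \cite[Proposition 1.2]{STV}. So we obtain an
  equivariant obstruction theory $\bE$ on $P_\alpha(D)$. It is a perfect
  complex, and it lies in degrees $\le0$ because $P_\alpha(D)$ is a
  scheme. Finally $\bE\cong\bE^\vee[1]$ non-equivariantly, because
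  $T^*[-1]\fY$ is $(-1)$-shifted symplectic \cite{Cal}. Hence $\bE$ has
  amplitude $[-1,0]$.
\end{proof}

\subsection{}

\begin{definition}
  Let $J\coloneqq\Pic^0(S)$, an abelian variety of dimension $q$. We take
  cohomology with coefficients in $\bQ(t^{\frac12})$, and identify the
  cohomology of each component of $\Pic(S)$ with $H^*(J)$ by translation.
  For $k$ large, let $P_\alpha(k)\coloneqq P_\alpha(\cO_S(-k))$, with $B$
  a point and $\sG=\sT$. Using $\det\colon P_\alpha(k)\to\Pic(S)$, define
  \[ v_\alpha(k)\coloneqq\ch\big({\det}_*\,\hat\cO^\vir\big)\in H^*(J). \]
  For the zero class, $P_0(k)$ is a point with $\Theta=0$, so $v_0(k)$ is
  the class of a point.
\end{definition}

\subsection{}
\label{lem:degree-zero}

\begin{lemma}
  The component of $v_\alpha(k)$ in $H^0(J)$ is
  $c^q\,\tilde\VW_\alpha(k,t)$.
\end{lemma}

\begin{proof}
  The scheme $P^L_\alpha(k)$ is the fiber of $\det$ over $L$. At the
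  point $I=[\cO_X(-k)\to E]$, its virtual tangent complex is
  $R\Hom_X(I,I)_\perp[1]$, where $\perp$ removes the summands
  $H^*(\cO_X)$, $H^{\ge1}(\cO_S)$ and $t^{-1}H^{\le1}(K_S)[-1]$
  \cite[(6.2)]{TT2}. In K-theory, and in families, the spectral
  construction \cite[\S2]{TT1} and Serre duality give
  \begin{align*}
    R\Hom_X(E,E)&=R\Hom_S(\bar E,\bar E)-t^{-1}R\Hom_S(\bar E,\bar E)^\vee,\\
    R\Hom_X(E,\cO_X(-k))&=-t^{-1}R\Hom_S(\cO_S(-k),\bar E)^\vee.
  \end{align*}
  Expanding $I=\cO_X(-k)-E$, we find that this obstruction theory has the
  half $\Theta-\cO^{\oplus q}$, with $\Theta$ as in \eqref{eq:half}.

  The component we want is the rank of ${\det}_*\hat\cO^\vir$. By proper
  base change, it is the Euler characteristic of the Gysin pullback of
  the integrand of \eqref{eq:localization} to the fiber
  $P^L_\alpha(k)^\sT$. By (B) and (C), the virtual structure sheaf of
  $P_\alpha(k)^\sT$ pulls back to that of $P_\alpha^L(k)^\sT$. The two
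  halves differ by $\cO^{\oplus q}$, which contributes $c^q$.
\end{proof}

\section{The master space}
\label{sec:master}

\subsection{}
\label{def:master}

\begin{definition}
  Let $k_1$ and $k_2$ be large for $\alpha$; they may be equal. Let $\cU$
  be the dual of a Poincar\'e bundle on $S\times J$, so that
  $\cU_b=b^{-1}$. The {\it master space} is
  \[ M\coloneqq P_\alpha\big(\cO(-k_1)\oplus z\,\cU(-k_2)\big),
     \qquad B=J. \]
  The assumption of Definition~\ref{def:pairs} holds because tensoring by
  $b\in J$ preserves classes and semistability. Let $f$ be the
  $\sG$-invariant map $(\det\bar E,b)\colon M\to\Pic(S)\times J$.
\end{definition}

\subsection{}
\label{prop:relation}

Write $v*v'$ for the Pontryagin product on $H^*(J)$, that is, the
pushforward of $v\times v'$ along the addition map. It sends
$H^i\otimes H^j$ to $H^{i+j-2q}$, and the class of a point is its unit.
For $m\ge0$, let $m^*$ be pullback along multiplication by $m$ on $J$.
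It acts on $H^i(J)$ by $m^i$, and $0^*$ is the projection to $H^0(J)$.
When $q=0$, the product is the usual one and $m^*$ is the identity.

\begin{proposition}
  In $H^*(J)$,
  \begin{equation}\label{eq:relation}
    \sum_{\substack{\alpha_1+\alpha_2=\alpha\\ \alpha_1,\alpha_2\in C}}
    \big[\lambda_{k_2}(\alpha_1)-\lambda_{k_1}(\alpha_2)
      +\chi(\alpha_1,\alpha_2)\big]_t\;
    r_2^*\big(v_{\alpha_1}(k_1)*v_{\alpha_2}(k_2)\big)=0.
  \end{equation}
  Here $r_2$ is the rank of $\alpha_2$, and if $p_g>0$ then the terms in
  which $\alpha_1$ and $\alpha_2$ are both non-zero are omitted.
\end{proposition}

We prove this in \S\ref{sec:relation-proof}, after two lemmas.

\subsection{}
\label{lem:laurent}

\begin{lemma}
  $\ch f_*\hat\cO^\vir_M$ is a Laurent polynomial in $z$ with
  coefficients in $H^*(J\times J)$.
\end{lemma}

\begin{proof}
  The traces $\tr\phi^i$, for $1\le i\le r$, form an invariant section of
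  the trivial bundle with fiber
  $W=\bigoplus_{i=1}^rt^{-i}H^0(K_S^{\otimes i})$. Its zero scheme $M_0$
  is supported on the nilpotent locus, so it is projective by
  Lemma~\ref{lem:moduli}. The tensor product of any equivariant coherent
  sheaf with the Koszul complex of this section has $\cO_{M_0}$-modules
  as its cohomology sheaves. Therefore $\se(W)\hat\cO_M^\vir$ is pushed
  forward from a non-localized class on $M_0$, and
  $\se(W)f_*\hat\cO_M^\vir$ is a Laurent polynomial in $t^{\frac12}$ and
  $z$. The scalar $\se(W)=\prod_i(1-t^i)^{h^0(K_S^{\otimes i})}$ is
  non-zero and does not involve $z$.
\end{proof}

\subsection{}
\label{lem:fixed}

\begin{lemma}
  The scheme $M^\sG$ is the disjoint union, over all decompositions
  $\alpha=\alpha_1+\alpha_2$ in $C$, of
  \[ Z_{\alpha_1,\alpha_2}\coloneqq
     P_{\alpha_1}(k_1)^\sT\times P_{\alpha_2}(k_2)^\sT\times J. \]
  The universal sheaf restricts on $Z_{\alpha_1,\alpha_2}$ to
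  $\bar\cE_1\oplus(z\,\cU\otimes\bar\cE_2)$.
\end{lemma}

\begin{proof}
  Over $M^\sG$, split the universal sheaf by $z$-weight. The summands are
  flat, $\sT$-equivariant and preserved by $\phi$, so they are families
  in $\mathsf A$. The two components $s_1,s_2$ of $s$ land in the
  summands $F_1,F_2$ of weights $z^0,z^1$. Stability leaves no room for
  other summands. Each $(F_i,s_i)$ is stable: for example, if $s_1$
  factors through $F_1'$ then $s$ factors through $F_1'\oplus F_2$. The
  trace of the Higgs field of $F_i$ is a $\sT$-invariant section of
  $t^{-1}H^0(K_S)\otimes\cO_{M^\sG}$, so it is zero. Untwisting $F_2$ by
  $\cU$ now gives a morphism $M^\sG\to\bigsqcup Z_{\alpha_1,\alpha_2}$.

  The inverse is given by twisting back and taking the direct sum. This
  yields a $\sG$-equivariant family, so we only have to check that a sum
  of stable pairs $(F_i,s_i)$ is stable. Suppose that
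  $E'\subset F_1\oplus F_2$ lies in $\mathsf A$ and contains the image of
  $s_1\oplus s_2$. Then $E'\cap F_i$ lies in $\mathsf A$ and contains the
  image of $s_i$, so it is all of $F_i$.
\end{proof}

\subsection{}
\label{sec:relation-proof}

\begin{proof}[Proof of Proposition~\ref{prop:relation}]
  We compute the contribution of $Z=Z_{\alpha_1,\alpha_2}$ to
  \eqref{eq:localization}. Let $\Theta_i$ be the half on
  $P_{\alpha_i}(k_i)$. Put $p=p_g$ if both $\alpha_i$ are non-zero, and
  $p=0$ otherwise. By \eqref{eq:half} and Lemma~\ref{lem:fixed},
  \[ \Theta|_Z=\Theta_1+\Theta_2+T_J-\cO^{\oplus p}
     +z\,\Theta_++z^{-1}\Theta_-, \]
  where $T_J=\cO^{\oplus q}$ and
  \[ \Theta_+=R\Hom_S\big(\cO(-k_1)-\bar\cE_1,\;\cU\otimes\bar\cE_2\big),\qquad
     \Theta_-=R\Hom_S\big(\cO(-k_2)-\bar\cE_2,\;\cU^\vee\otimes\bar\cE_1\big). \]
  The difference of their ranks is
  \[ n\coloneqq\rank\Theta_--\rank\Theta_+
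     =\lambda_{k_2}(\alpha_1)-\lambda_{k_1}(\alpha_2)+\chi(\alpha_1,\alpha_2). \]
  The fixed part of $T^\vir_M|_Z$ is the class of the product obstruction
  theory on $Z$, minus $\cO^{\oplus p}$. By \S\ref{sec:facts}, the sheaf
  $\cO_Z^\vir$ is zero if $p>0$, and is the product of the virtual
  structure sheaves of the three factors if $p=0$. In the second case the
  integrand on $Z$ is
  \begin{equation}\label{eq:integrand}
    c^q\cdot\big(\xi_1\boxtimes\xi_2\boxtimes\cO_J\big)\otimes R(z),
  \end{equation}
  where $\xi_i$ is the integrand of \eqref{eq:localization} for
  $P_{\alpha_i}(k_i)$, and $R(z)$ is the contribution of
  $z\Theta_++z^{-1}\Theta_-$. By \eqref{eq:root} and the splitting
  principle, $R$ is regular at $z=0$ and at $z=\infty$,
  with\footnote{A Chern root is $w=y\ell$, where $y=z^{\pm1}t^j$ and
    $\ell-1$ is nilpotent. Thus
    $(w-1)^{-1}=\sum_{m\ge0}(-y)^m(\ell-1)^m/(y-1)^{m+1}$ is a finite
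    sum, with value $-1$ at $y=0$ and $0$ at $y=\infty$. The values
    $u^{\mp1}$ of \eqref{eq:root} are units, so roots of negative
    multiplicity give the inverse values.}
  \[ R(0)=u^n,\qquad R(\infty)=u^{-n}. \]

  On $Z$ the map $f$ is $(\det\bar E_1+\det\bar E_2-r_2b,\;b)$, where we
  write $\Pic(S)$ additively. Abelian varieties have trivial Todd class.
  So $\ch f_*(\xi_1\boxtimes\xi_2\boxtimes\cO_J)$ is the pushforward of
  $(v_{\alpha_1}(k_1)*v_{\alpha_2}(k_2))\times1$ along the automorphism
  $(x,b)\mapsto(x-r_2b,b)$ of $J\times J$, which is its pullback along
  $(x,b)\mapsto(x+r_2b,b)$. Its restriction to $\{0\}\times J$ is
  therefore $r_2^*(v_{\alpha_1}(k_1)*v_{\alpha_2}(k_2))$.

  Summing \eqref{eq:integrand} over all $Z$, we see that the Laurent
  polynomial of Lemma~\ref{lem:laurent} is regular at $0$ and at
  $\infty$. So it is constant, and the difference of these two values is
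  zero. Restrict this difference to $\{0\}\times J$ and divide by
  $c^{q+1}$. Since $u^n-u^{-n}=c\,[n]_t$, the result is
  \eqref{eq:relation}.
\end{proof}

\section{Independence of the twist}
\label{sec:independence}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case 2]
  We show by induction on the rank $r$ that $v_\alpha(k)$ lies in
  $H^0(J)$, and that $v_\alpha(k)/[\lambda_k(\alpha)]_t$ is the same for
  all large $k$.

  Consider the terms of \eqref{eq:relation} with
  $\alpha_1,\alpha_2\neq0$. If $p_g>0$, they are omitted. If $q>0$, then
  both factors of $v_{\alpha_1}(k_1)*v_{\alpha_2}(k_2)$ lie in $H^0(J)$
  by induction, so the product lies in $H^{-2q}(J)=0$. Either way only
  the terms $(\alpha,0)$ and $(0,\alpha)$ survive, and
  \[ [\lambda_{k_2}(\alpha)]_t\;0^*v_\alpha(k_1)
     =[\lambda_{k_1}(\alpha)]_t\;r^*v_\alpha(k_2). \]
  The left side lies in $H^0(J)$, both quantum integers are non-zero, and
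  $r^*$ acts on $H^i(J)$ by $r^i\neq0$. Hence $v_\alpha(k_2)\in H^0(J)$
  for every large $k_2$. Since $0^*$ and $r^*$ are the identity on
  $H^0(J)$, the same equation completes the induction. By
  Lemma~\ref{lem:degree-zero}, the elements
  $\VW_\alpha(t)\coloneqq c^{-q}v_\alpha(k)/[\lambda_k(\alpha)]_t$
  satisfy \eqref{eq:main-simple}.
\end{proof}

\subsection{}

From now on $q=p_g=0$. Then $J$ is a point, $v_0(k)=1$, and
$v_\beta(k)=\tilde\VW_\beta(k,t)$ for $\beta\neq0$. Fix $k_1$ and $k_2$
large for $\alpha$.

\begin{definition}
  Adjoin two symbols $e_1,e_2$ to the group of classes, and extend $\chi$
  to an antisymmetric bilinear form by
  \[ \chi(\beta,e_i)\coloneqq\lambda_{k_i}(\beta),\qquad
     \chi(e_1,e_2)\coloneqq0. \]
  The {\it quantum torus} is the associative $\bQ(t^{\frac12})$-algebra
  with basis $x^a$, for $a\in C\oplus\bZ e_1\oplus\bZ e_2$, and product
  $x^ax^{a'}=u^{\chi(a,a')}x^{a+a'}$. Its commutators are
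  \begin{equation}\label{eq:commutator}
    [x^a,x^{a'}]=c\,[\chi(a,a')]_t\,x^{a+a'}.
  \end{equation}
  The $x^a$ whose $C$-component is not in $C_\alpha$ span an ideal. Let
  $\scA$ be the quotient by this ideal.
\end{definition}

\subsection{}

\begin{proof}[Proof of Theorem~\ref{thm:main}, case 1]
  Since $[\lambda_{k_i}(\beta)]_t\neq0$ for $0\neq\beta\in C_\alpha$,
  induction on the rank gives unique elements $\VW^{(i)}_\beta$ which
  solve \eqref{eq:main} for $k=k_i$ and all these classes $\beta$. We
  must show that $\VW^{(1)}_\beta=\VW^{(2)}_\beta$. In $\scA$, put
  \[ A_i\coloneqq\sum_{\beta\in C_\alpha}v_\beta(k_i)\,x^{\beta+e_i},\qquad
     V_i\coloneqq c^{-1}\sum_{0\neq\beta\in C_\alpha}\VW^{(i)}_\beta x^\beta. \]
  The $V_i$ are nilpotent. By \eqref{eq:commutator} and the identity
  $\chi(\beta,\gamma+e_i)=\lambda_{k_i}(\beta)-\chi(\gamma,\beta)$, the
  equations \eqref{eq:main} for $k=k_i$ are the coefficients of
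  \begin{equation}\label{eq:conjugate}
    A_i=\sum_{n\ge0}\frac{(\ad V_i)^n}{n!}\,x^{e_i}
       =\exp(V_i)\,x^{e_i}\exp(-V_i).
  \end{equation}
  Likewise, Proposition~\ref{prop:relation}, applied to all non-zero
  classes in $C_\alpha$, says that $[A_1,A_2]=0$. Conjugating this by
  $\exp(-V_1)$, we find that $x^{e_1}$ commutes with
  \[ \exp(-V_1)\,A_2\exp(V_1)
     \eqqcolon x^{e_2}+\sum_{0\neq\beta\in C_\alpha}d_\beta\,x^{\beta+e_2}. \]
  But $[x^{\beta+e_2},x^{e_1}]=c\,[\lambda_{k_1}(\beta)]_t\,x^{\beta+e_1+e_2}$,
  and for $0\neq\beta\in C_\alpha$ these elements are linearly
  independent. So all $d_\beta$ vanish, which means that
  $A_2=\exp(V_1)\,x^{e_2}\exp(-V_1)$. Thus $V_1$ solves
  \eqref{eq:conjugate} for $i=2$ as well, and $V_1=V_2$ by uniqueness.
\end{proof}

\phantomsection
\end{document}
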